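\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\Mv}{{\mathcal M}^v}
\newcommand{\st}{{\rm s}}
\newcommand{\un}{{\rm u}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\torus}{\mathbb{T}}

\begin{document}

\title[A short proof of the global Melnikov formula]
{A Short Proof of the Global Melnikov Formula for General Time-dependent Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ penduli and a $d$-dimensional rotator, coupled by a perturbation of size $\eps$ with arbitrary dependence on time. Gidea and de la Llave proved that non-degenerate critical points of the Melnikov potential produce transverse homoclinic orbits, and that this potential gives the change of the actions along them up to $O(\eps^2)$.

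We give a short, self-contained proof. The asymptotic points of a homoclinic orbit are given by an explicit integral, which for $\eps=0$ is the Melnikov integral. The theory of normally hyperbolic manifolds and of their stable foliations is not used. The same integral gives the change of the angles.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give an elementary proof of the main theorem of \cite{GL}. That theorem concerns orbits homoclinic to an invariant manifold $\Lambda_\eps$. It states that such an orbit follows the orbit of a point $x^-\in\Lambda_\eps$ in the past and that of a point $x^+\in\Lambda_\eps$ in the future, and it computes the difference between the actions of $x^+$ and $x^-$.

The proofs known to us obtain $x^\pm$, and their smooth dependence on $\eps$, from the stable and unstable foliations of a normally hyperbolic manifold. They then estimate the difference of the actions by a separate argument. We replace both steps by one formula. Let $y$ denote the coordinates along $\Lambda_\eps$, and let $\psi^\sigma_\eps$ be the flow on $\Lambda_\eps$ in these coordinates. Along an orbit that tends to $\Lambda_\eps$, the curve $y(\sigma)$ solves the equation of $\psi_\eps^\sigma$ up to an exponentially small error $\eps B(\sigma)$. The coordinates of $x^+$ are then
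\begin{equation}\label{eqn:idea}
y^+=\lim_{\sigma\to\infty}\psi_\eps^{-\sigma}(y(\sigma))
=y(0)+\eps\int_0^\infty D\psi_\eps^{-\sigma}(y(\sigma))\,B(\sigma)\,d\sigma .
\end{equation}
The convergence of the integral shows that $x^+$ exists. Its value at $\eps=0$ is the forward half of the Melnikov integral. Since the factor $\eps$ is explicit, the remainder $O(\eps^2)$ only requires the integral to be Lipschitz in the parameters.

Besides basic facts on differential equations and calculus, we use only the contraction principle, the Arzel\`a--Ascoli theorem, and the implicit function theorem in finite dimensions.

\subsection{The model}

\subsubsection{Unperturbed system.}
Let $z=(p,q)\in\real^n\times\torus^n$ and $(I,\vphi)\in\real^d\times\torus^d$, and consider
\[
H_0=h_0(I)+\sum_{i=1}^nP_i(p_i,q_i),\qquad
P_i=\pm\big(\tfrac12p_i^2+V_i(q_i)\big),
\]
with any choice of signs. Put $P=(P_1,\dots,P_n)$ and $\omega=\nabla h_0$. Let $f$ be the vector field of the penduli: $\dot p_i=-\partial_{q_i}P_i$, $\dot q_i=\partial_{p_i}P_i$.

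We group the time with the rotator variables, and write
\[
y=(I,\vphi,t)\in Y=\real^d\times\torus^d\times\real,\qquad x=(z,y).
\]
The independent variable is called $\sigma$. The unperturbed motion of $y$ has vector field $\nu(y)=(0,\omega(I),1)$ and flow $\psi_0^\sigma(y)=(I,\vphi+\sigma\omega(I),t+\sigma)$.

\subsubsection{General and Hamiltonian perturbations.}
The perturbed system is
\begin{equation}\label{eqn:system}
\dot z=f(z)+\eps g(x;\eps),\qquad \dot y=\nu(y)+\eps G(x;\eps),
\end{equation}
where the $t$-component of $G$ is zero. We denote its flow by $\Phi^\sigma_\eps$. We write $\X^1=(g,G)$, and $\X^1P=DP\,g$ for the derivative of $P$ along $\X^1$. The perturbation is \emph{Hamiltonian} if, for some function $h(x;\eps)$,
\[
g=(-\partial_qh,\partial_ph),\qquad G=(-\partial_\vphi h,\partial_Ih,0).
\]

\subsubsection{Organization of the paper.}
Section~\ref{sec:results} contains the hypotheses, the statements, and a discussion of earlier work. The proofs are in Section~\ref{sec:proofs}. Appendix~\ref{sec:appendix} explains three points where the wording of \cite{GL} has to be adjusted.

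\section{Set-up and main results}\label{sec:results}

\subsection{Assumptions}

\subsubsection{Assumptions \textbf{H1} and \textbf{H2}.}{$ $}

\textbf{H1.} \textit{For some $k\ge3$, the potentials $V_i$ are $C^{k+1}$, and $\omega$ and $\X^1$ are $C^k$ in all their arguments and bounded together with their derivatives up to order $k$.}

\smallskip

\textbf{H2.} \textit{For each $i$ we have $V_i(0)=V_i'(0)=0$ and $V_i''(0)=-\lambda_i^2$ with $\lambda_i>0$, and $z_i^0(\sigma)$ is an orbit of the $i$-th pendulum homoclinic to $(0,0)$.}

\smallskip

Put $\lambda_+=\min_i\lambda_i$ and $\bar1=(1,\dots,1)$. For $\tau\in\real^n$ let $z^0(\tau)=(z_i^0(\tau_i))_{i\le n}$. The unperturbed homoclinic orbits are
\[
x^0(\sigma;\tau,a)=\big(z^0(\tau+\sigma\bar1),\psi_0^\sigma(a)\big),\qquad \tau\in\real^n,\ a\in Y.
\]

In \textbf{H1}, the field $\X^1$ is needed only for small $\eps$ and on $\OO_1\times Y$, where $\OO_1$ is a neighborhood of the closure of $z^0(\real^n)$. If the system is given only for $I$ in a ball, then \eqref{eqn:system} stands for any extension of it satisfying \textbf{H1}, and $\Phi_\eps^\sigma$ is what \cite{GL} calls an extended flow. In \cite{GL} the order $k$ is taken suitably large; here $k=3$ is enough.

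\subsubsection{Melnikov vector and potential.}
The \emph{Melnikov vector} is
\[
\Mv(\tau,a)=\int_{-\infty}^\infty(\X^1P)(x^0(\sigma;\tau,a);0)\,d\sigma .
\]
In the Hamiltonian case, the \emph{Melnikov potential} is
\begin{equation}\label{eqn:potential}
\tM(\tau,a)=-\int_{-\infty}^\infty\hat h(x^0(\sigma;\tau,a))\,d\sigma,
\qquad \hat h(z,y)=h(z,y;0)-h(0,y;0).
\end{equation}
Both $\X^1P$ and $\hat h$ vanish at $z=0$. The functions $z_i^0$ decay exponentially with their derivatives, while the derivatives of $\psi_0^\sigma$ grow at most linearly. So both integrals can be differentiated $k$ times, and the derivatives are bounded when $\tau$ is bounded. Along $x^0$ we have $\partial_{\tau_i}\hat h=-\X^1P_i$, hence $\Mv=\partial_\tau\tM$ in the Hamiltonian case.

\subsubsection{Assumptions \textbf{H3} and \textbf{H4}.}{$ $}

\textbf{H3.} \textit{On an open set $\mathcal I^*\times\OO\subseteq Y$, with $\mathcal I^*\subset\real^d$ a ball, there is a continuous function $\tau^*$ such that $\Mv(\tau^*(a),a)=0$ and $D_\tau\Mv(\tau^*(a),a)$ is invertible.}

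\smallskip

We call an open set $K\subseteq\mathcal I^*\times\OO$ \emph{uniform} if $\tau^*$ and the inverse of this matrix are bounded on $K$. Every relatively compact open subset is uniform, but $K$ may also be unbounded in $t$. By the implicit function theorem, $\tau^*$ continues, with bounded derivative, to a ball of fixed radius around each $a\in K$. Near $a$ we always use this continuation.

In the Hamiltonian case, put $\M^*(a)=\tM(\tau^*(a),a)$. A shift of $\sigma$ in \eqref{eqn:potential} gives $\tM(\tau,I,\vphi,t)=\tM(\tau-t\bar1,I,\vphi-t\omega(I),0)$. Therefore
\begin{equation}\label{eqn:reduced}
\M^*(I,\vphi,t)=\tM^*(I,\vphi-t\omega(I)),
\end{equation}
where the \emph{reduced Melnikov potential} $\tM^*(I,\theta)$ is the critical value of $\tM(\cdot,I,\theta,0)$ on the branch of critical points through $\tau^*-t\bar1$.

\smallskip

\textbf{H4.} \textit{For some open ball $\mathcal I^{**}\subseteq\mathcal I^*$, the vector $\partial_\theta\tM^*(I,\vphi-t\omega(I))$ does not vanish on $\mathcal I^{**}\times\OO$.}

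\subsection{Main results}

We fix any rate $0<\lambda<\lambda_+$ and, when \textbf{H3} is assumed, any uniform set $K$. The constants $\eps_0$ and $C$, and those implied by $O(\cdot)$, depend only on the system, on $\lambda$ and on $K$. The two propositions hold for general perturbations.

\begin{prop}\label{prop:manifolds}
Assume \textbf{H1} and \textbf{H2}. There is a neighborhood $U=\{|z|\le r\}$ of $\{z=0\}$ such that, for $|\eps|\le\eps_0$, the points whose whole orbit lies in $U$ form the graph $\Lambda_\eps$ of a $C^{k-1}$ function $z=\zeta_\eps(y)=O(\eps)$, $y\in Y$.

The sets $W^\st(\Lambda_\eps)$ and $W^\un(\Lambda_\eps)$ of points whose orbits tend to $\Lambda_\eps$ in the future, respectively in the past, are immersed $C^{k-1}$ manifolds of dimension $n+2d+1$.
\end{prop}

Any invariant graph over $Y$ inside $U$ must equal $\Lambda_\eps$. So $\Lambda_\eps$ is the manifold that \cite{GL} obtains from normal hyperbolicity.

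\begin{prop}\label{prop:transverse}
Assume \textbf{H1}--\textbf{H3}. For $0<|\eps|\le\eps_0$, the manifolds $W^\st(\Lambda_\eps)$ and $W^\un(\Lambda_\eps)$ meet transversally along a $(2d+1)$-dimensional manifold $\Gamma_\eps=\gamma_\eps(K)$, where $\gamma_\eps$ is an embedding and
\[
\gamma_\eps(a)=\big(z^0(\tau^*(a)),a\big)+O(\eps).
\]
\end{prop}

The next statement is \cite[Theorem 2.7]{GL}, read as explained in Appendix~\ref{sec:appendix}, with the formula for the angles added.

\begin{thm}\label{thm:main}
Assume \textbf{H1}--\textbf{H3}, and let the perturbation be Hamiltonian. For $0<|\eps|\le\eps_0$ and $x=\gamma_\eps(a)\in\Gamma_\eps$, there are unique points $x^-,x^+\in\Lambda_\eps$ such that
\begin{equation}\label{eqn:asymptotic}
d\big(\Phi_\eps^\sigma(x),\Phi_\eps^\sigma(x^\pm)\big)\le Ce^{-\lambda|\sigma|}\qquad\text{for }\pm\sigma\ge0 .
\end{equation}
If $(I,\vphi,t)$ denotes either $a$ or the $y$-coordinates of $x^-$, then
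\begin{align}
I(x^+)-I(x^-)&=\eps\,\partial_\theta\tM^*(I,\vphi-t\omega(I))+O(\eps^2),\label{eqn:action}\\
\vphi(x^+)-\vphi(x^-)&=-\eps\,\partial_I\M^*(I,\vphi,t)+O(\eps^2).\label{eqn:angle}
\end{align}

Suppose also that $|\partial_\theta\tM^*|\ge c>0$ on $K$. Under \textbf{H4}, this is the case whenever $K$ is relatively compact in $\mathcal I^{**}\times\OO$. Then $|I(x^+)-I(x^-)|\ge c|\eps|/2$ for all small $\eps$, and the same is true for all perturbations in a $C^{k+1}$-neighborhood of $h$.
\end{thm}

\subsection{Comparison with related works}

First order formulas for the splitting of separatrices go back to Poincar\'e and to Melnikov \cite{Melnikov}. The map $x^-\mapsto x^+$ is the scattering map of Delshams, de la Llave and Seara. They compute its expansion in \cite{DLS} by proving that the map is exact symplectic and applying deformation theory.

The proof in \cite{GL} applies the fundamental theorem of calculus to the slow variables $P$ and $I$. It estimates higher derivatives of the flow along the stable fibers, cuts the integrals at times of order $\log(1/|\eps|)$, and compares perturbed and unperturbed orbits by Gronwall's inequality. The resulting error $O(\eps^{1+\varrho})$, $\varrho<1$, is improved afterwards using smoothness in $\eps$. Gidea, de la Llave and Musser \cite{GLM} follow a similar scheme for non-conservative perturbations, and add a computation for the angles. Thus \eqref{eqn:angle} is also a known formula.

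All three papers start from the persistence of normally hyperbolic manifolds and the smooth dependence of their stable foliations on parameters \cite{Fenichel71,Fenichel74,HPS}. For general time dependence, this theory is needed on a non-compact manifold. The proof below uses no foliation, logarithmic cut-off, bootstrap of the remainder, or symplectic geometry. What it needs about invariant manifolds comes from a single contraction, which we carry out in full.

The individual tools are classical. Lemma~\ref{lem:perron} is the Lyapunov--Perron construction of center manifolds in weighted spaces \cite{Vanderbauwhede}, with smoothness obtained from uniform bounds as in \cite{Henry}. The computation \eqref{eqn:splitting} is the usual first variation argument of Melnikov theory \cite[\S4.5]{GH}, and the coordinates near the separatrix are those of \cite{GL}. The limit in \eqref{eqn:idea} is a wave operator, and writing it as the integral of a derivative is Cook's method \cite{Cook}. Wave operators were applied to flows by Nelson \cite{Nelson}, and the analogy with quantum scattering is pointed out in \cite{DLS,GL}. The interpolation inequality \eqref{eqn:landau} is Landau's \cite{Landau}. Our contribution is the observation that \eqref{eqn:idea} and \eqref{eqn:landau} replace both the foliation theory and the perturbative estimates.

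\section{Proofs of the results}\label{sec:proofs}

Choose $\eta>0$ with $2k\eta\le\lambda$ and $\lambda+3\eta\le\lambda_+$, and put $\mu=\lambda+2\eta$. In computations we lift $\vphi$ to $\real^d$. All objects below are determined by uniqueness statements, so they descend to the torus.

\subsection{Proof of Proposition~\ref{prop:manifolds}}

Near $z=0$ take linear coordinates $z=(s,u)$ in which $Df(0)=\mathrm{diag}(-A,A)$, with $A=\mathrm{diag}(\lambda_i)$. Then \eqref{eqn:system} reads
\[
\dot s=-As+N_s,\qquad \dot u=Au+N_u,\qquad \dot y=N_y,
\]
where $N(x;\eps)=(f(z)-Df(0)z,\nu(y))+\eps\X^1(x;\eps)$. We use the norm
\[
|x|=\max(|s|,|u|,|I|,\kappa|\vphi|,|t|),
\]
in which $\|D\nu\|\le\kappa\sup\|D\omega\|$. Taking first $\kappa$ and $r$, and then $\eps_0$, small enough, we have on the convex set $U=\{|z|\le r\}$
\begin{equation}\label{eqn:small}
\|D_xN\|\le\eta/2,\qquad |N_s|,\,|N_u|\le\eta r/2 .
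\end{equation}

\begin{lem}\label{lem:perron}
Let $0\le T\le\infty$, $|s_0|\le r$ and $a\in Y$. There is exactly one solution $x:[-T,\infty)\to U$ of \eqref{eqn:system} with $s(-T)=s_0$ and $y(0)=a$. (For $T=\infty$ the interval is $\real$ and $s_0$ is omitted.) Moreover:
\begin{itemize}
\item[(i)] A change of $s_0$ changes $x(0)$ by at most $4re^{-\mu T}$.
\item[(ii)] The point $x(\sigma)$ is $C^{k-1}$ in $(s_0,a,\eps)$, and its derivatives in these parameters satisfy $|D^jx(\sigma)|\le Ce^{j\eta|\sigma|}$ for $1\le j\le k$. For $j=k$ this means a bound on the Lipschitz constant of $D^{k-1}x(\sigma)$.
\end{itemize}
\end{lem}

\begin{proof}
By variation of constants, and since $z$ is bounded, the solutions in question are the continuous curves in $U$ that satisfy
\begin{equation}\label{eqn:fixed}
x=\ell+\mathcal K\,N(x;\eps),\qquad \ell(\sigma)=\big(e^{-A(\sigma+T)}s_0,\,0,\,a\big),
\end{equation}
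where
\[
(\mathcal Kv)(\sigma)=\Big(\int_{-T}^\sigma e^{-A(\sigma-\xi)}v_s(\xi)\,d\xi,\;
-\int_\sigma^\infty e^{A(\sigma-\xi)}v_u(\xi)\,d\xi,\;
\int_0^\sigma v_y(\xi)\,d\xi\Big).
\]
Let $\|v\|_\rho=\sup_\sigma e^{-\rho|\sigma|}|v(\sigma)|$, with $\eta\le\rho\le\mu$. In this norm,
\[
\|\mathcal K\|\le\max\{1/(\lambda_+-\rho),\,1/\rho\}\le1/\eta .
\]
By the second bound in \eqref{eqn:small}, the right side of \eqref{eqn:fixed} maps curves in $U$ to curves in $U$. The images have finite norm because $N$ is bounded. By the first bound, this map is a contraction with constant $1/2$ in each of the norms $\|\cdot\|_\rho$. This gives existence and uniqueness.

A change of $s_0$ changes $\ell$ by at most $2re^{-\mu T}$ in the norm $\|\cdot\|_\mu$. The fixed point moves by at most twice as much, which proves (i).

For (ii), let $x_m$ be the iterates of the contraction, starting from the constant curve $(0,0,a)$. They are $C^k$ in the parameters. By the chain rule, $D^j[N(x_m;\eps)]$ equals $D_xN\,D^jx_m$ plus finitely many other terms. Each of these is a bounded derivative of $N$ applied to factors $D^ix_m$, $1\le i<j$, whose orders add up to at most $j$. Since $\eta\le j\eta\le\mu$, induction on $j\le k$ gives
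\[
\|D^jx_{m+1}\|_{j\eta}\le\tfrac12\|D^jx_m\|_{j\eta}+C,
\qquad\text{hence}\qquad \sup_m\|D^jx_m\|_{j\eta}<\infty .
\]
For fixed $\sigma$, the Arzel\`a--Ascoli theorem shows that $x_m(\sigma)\to x(\sigma)$ locally in $C^{k-1}$, and the bounds pass to the limit.
\end{proof}

Take $T=\infty$ and define $\zeta_\eps(a)=z(0)$. The graph $\Lambda_\eps$ of $\zeta_\eps$ consists of the points whose whole orbit lies in $U$, so it is invariant. By uniqueness $\zeta_0=0$. By (ii), $\zeta$ has bounded derivatives in $(a,\eps)$, so $\zeta_\eps=O(\eps)$. In the coordinates $y$, the flow $\psi_\eps^\sigma(a)=y(\sigma)$ on $\Lambda_\eps$ has the vector field
\[
\nu_\eps(y)=\nu(y)+\eps G(\zeta_\eps(y),y;\eps),
\]
and its derivatives in $(a,\eps)$ satisfy
\begin{equation}\label{eqn:inner}
|D^j\psi^\sigma_\eps|\le Ce^{j\eta|\sigma|},\qquad j=1,2,\quad\sigma\in\real .
\end{equation}

Now take $T=0$. The points whose forward orbit stays in $U$ form a $C^{k-1}$ graph over $(s,y)$. Let $x(\cdot)$ be such an orbit, and let $\sigma\ge0$. The solution $x(\sigma+\cdot)$ and the orbit on $\Lambda_\eps$ through $(\zeta_\eps(y(\sigma)),y(\sigma))$ both stay in $U$ on $[-\sigma,\infty)$, and they have the same $y$ at time $0$. By (i),
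\begin{equation}\label{eqn:approach}
|z(\sigma)-\zeta_\eps(y(\sigma))|\le4re^{-\mu\sigma}.
\end{equation}
So these orbits tend to $\Lambda_\eps$. Conversely, an orbit that tends to $\Lambda_\eps$ eventually stays in the interior of $U$. Hence $W^\st(\Lambda_\eps)$ is the increasing union of the backward images of this graph. Reversing time, which exchanges $s$ and $u$, gives the same statements for $W^\un(\Lambda_\eps)$. \qed

\subsection{Proof of Proposition~\ref{prop:transverse}}

\subsubsection{Orbits near the separatrix.}
Choose $L$ with $|\tau_i^*|\le L-1$ on $K$. From now on $(\tau,a,\eps)$ ranges over the box $[-L,L]^n\times\real^{2d+1}\times[-\eps_0,\eps_0]$. Choose $S$ such that $x^0(\sigma;\tau,a)$ lies in the interior of $U$ whenever $|\sigma|\ge S$.

Let $x^\st(\sigma;\tau,a,\eps)$ be the orbit that stays in $U$ for $\sigma\ge S$ and has the same $(s,y)$-coordinates as $x^0$ at $\sigma=S$. It is given by Lemma~\ref{lem:perron}. At $\sigma=S$ it is $O(\eps)$-close to $x^0$, so for small $\eps_0$ it continues back to $\sigma=0$. Define $x^\un(\sigma;\tau,a,\eps)$, $\sigma\le0$, symmetrically.

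Both orbits equal $x^0$ when $\eps=0$. The flow over the fixed time $S$ has bounded derivatives. So (ii) and \eqref{eqn:approach} give, for $x=x^\st$ or $x=x^\un$ on its half-line,
\begin{equation}\label{eqn:bounds}
|D^jx(\sigma)|\le Ce^{j\eta|\sigma|}\quad(1\le j\le k),\qquad
d\big(z(\sigma),\zeta_\eps(y(\sigma))\big)\le Ce^{-\mu|\sigma|},
\end{equation}
where $D$ acts on $(\tau,a,\eps)$.

The map $(\tau,a)\mapsto x^0(S)$ is an embedding into a graph over $(s,y)$, so its $(s,y)$-part is also an embedding. Hence $(\tau,a)\mapsto x^\st(0)$ is an embedding into $W^\st(\Lambda_\eps)$. The same holds for $x^\un(0)$ and $W^\un(\Lambda_\eps)$.

\subsubsection{The splitting.}
Since $P$ is conserved by $f$,
\[
P(x^\st(T))-P(x^\st(0))=\eps\int_0^T(\X^1P)(x^\st(\sigma);\eps)\,d\sigma .
\]
Differentiate at $\eps=0$, with $T$ fixed. The first term gives $DP(x^0(T))\,\partial_\eps x^\st(T)$. This is $O(e^{(\eta-\mu)T})$, by \eqref{eqn:bounds} and because $DP$ vanishes at $z=0$. Let $T\to\infty$, and argue in the same way for $x^\un$. For $m^{\st,\un}(\tau,a)=\partial_\eps P(x^{\st,\un}(0))|_{\eps=0}$ we obtain
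\begin{equation}\label{eqn:splitting}
m^\un-m^\st=\Big(\int_{-\infty}^0+\int_0^\infty\Big)(\X^1P)(x^0(\sigma);0)\,d\sigma=\Mv .
\end{equation}

\subsubsection{The intersection.}
Extend the parameter $\tau_i$ from the compact arc $z_i^0([-L,L])$ to a $C^k$ function $\Theta_i$ on a neighborhood of the arc. On the arc, $P_i=0$ and $dP_i\ne0$. Hence $(\Theta,P,y)$ is a system of coordinates for $z$ near $z^0([-L,L]^n)$.

Fix $a\in K$. Take $w=(\tau,\tau',a')$ as the unknown, and abbreviate $x^\un=x^\un(0;\tau,a,\eps)$ and $x^\st=x^\st(0;\tau',a',\eps)$. For small $\eps\ne0$, the equation $x^\un=x^\st$ is equivalent to
\[
E(w;a,\eps):=\Big(\Theta(x^\un)-\Theta(x^\st),\ y(x^\un)-y(x^\st),\
\frac{P(x^\un)-P(x^\st)}{\eps}\Big)=0 .
\]
The numerator in the last entry vanishes at $\eps=0$, so the quotient is the average of its $\eps$-derivative over $[0,\eps]$. By \eqref{eqn:bounds} and $k\ge3$, the map $E$ therefore extends to $\eps=0$ as a $C^1$ map whose derivative is bounded and Lipschitz. We have
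\[
E(w;a,0)=\big(\tau-\tau',\ a-a',\ m^\un(\tau,a)-m^\st(\tau',a')\big).
\]
By \eqref{eqn:splitting}, this vanishes at $w_0=(\tau^*(a),\tau^*(a),a)$. In the variables $(\tau-\tau',a-a',\tau)$, its derivative at $w_0$ is block triangular, with diagonal blocks $\mathrm{Id}$, $\mathrm{Id}$ and $D_\tau\Mv(\tau^*(a),a)$. The inverse of this derivative is thus bounded for $a\in K$.

The implicit function theorem now applies with constants independent of $a$. For small $\eps$ it gives a zero
\begin{equation}\label{eqn:zero}
(\tau,\tau',a')=(\tau^*(a),\tau^*(a),a)+O(\eps),
\end{equation}
which is $C^1$ in $a$, is unique in a ball of fixed radius around $w_0$, and has $D_wE$ invertible.

Let $\gamma_\eps(a)$ be the common point $x^\un=x^\st$. The map $\gamma_\eps$ is the restriction of the embedding $x^\un(0)$ to the graph of $a\mapsto\tau$, so it is an embedding. It has the stated expansion by \eqref{eqn:zero}. For $\eps\ne0$, the map $E$ is the difference $x^\un-x^\st$ in coordinates, with $n$ components rescaled. Since $D_wE$ is onto, the tangent spaces of $W^\un(\Lambda_\eps)$ and $W^\st(\Lambda_\eps)$ at $\gamma_\eps(a)$ span the whole tangent space. \qed

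\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{The asymptotic points.}
Let $x(\sigma)=(z(\sigma),y(\sigma))$ be the orbit $x^\st(\sigma;\tau,a,\eps)$. Then $\dot y=\nu_\eps(y)+\eps B$, where
\[
B(\sigma)=G(z(\sigma),y(\sigma);\eps)-G(\zeta_\eps(y(\sigma)),y(\sigma);\eps).
\]
By \eqref{eqn:bounds}, $|B(\sigma)|\le Ce^{-\mu\sigma}$. A flow preserves its own vector field, so $\partial_\sigma\psi_\eps^{-\sigma}=-D\psi_\eps^{-\sigma}\,\nu_\eps$, where $D\psi_\eps^{-\sigma}$ is the Jacobian in $y$. Therefore
\[
\frac{d}{d\sigma}\,\psi_\eps^{-\sigma}(y(\sigma))=\eps\,D\psi_\eps^{-\sigma}(y(\sigma))\,B(\sigma).
\]
By \eqref{eqn:inner}, the right side is $O(e^{(\eta-\mu)\sigma})$. Hence $\psi_\eps^{-\sigma}(y(\sigma))=y^++O(e^{(\eta-\mu)\sigma})$, where
\begin{equation}\label{eqn:cook}
y^+=y(0)+\eps R^+,\qquad
R^+(\tau,a,\eps)=\int_0^\infty D\psi_\eps^{-\sigma}(y(\sigma))\,B(\sigma)\,d\sigma .
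\end{equation}
Apply $\psi_\eps^\sigma$, which has Lipschitz constant $Ce^{\eta\sigma}$. We get
\[
|y(\sigma)-\psi_\eps^\sigma(y^+)|\le Ce^{(2\eta-\mu)\sigma}=Ce^{-\lambda\sigma}.
\]
Since $\zeta_\eps$ is Lipschitz, this and \eqref{eqn:bounds} prove \eqref{eqn:asymptotic} for $x^+=(\zeta_\eps(y^+),y^+)$.

Suppose that two points of $\Lambda_\eps$ have this property. Their orbits are $Ce^{-\lambda\sigma}$-close at time $\sigma$. Applying $\psi_\eps^{-\sigma}$, we see that the points are $Ce^{(\eta-\lambda)\sigma}$-close for every $\sigma\ge0$, so they coincide.

The same argument for $x^\un$ gives a unique point $x^-$, with coordinates $y^-=y(0)-\eps R^-$. Here $R^-$ is the integral in \eqref{eqn:cook} taken along $x^\un$ over $(-\infty,0]$.

\subsubsection{The integrals $R^\pm$ are Lipschitz.}
Regard $B(\sigma)$ as a function of one of the scalar parameters in $(\tau,a,\eps)$, and denote derivatives in this parameter by primes. By \eqref{eqn:bounds} and the chain rule, $|B''|\le Ce^{2\eta\sigma}$. On an interval of length at least $2\delta$, Taylor's formula with step $\delta$ or $-\delta$ gives
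\begin{equation}\label{eqn:landau}
|B'|\le\frac2\delta\sup|B|+\frac\delta2\sup|B''| .
\end{equation}
Take $\delta=\delta_0e^{-\mu\sigma/2}$, where $2\delta_0$ is the shortest side of the parameter box. Then $|B'|\le Ce^{(2\eta-\mu/2)\sigma}$.

By \eqref{eqn:inner} and \eqref{eqn:bounds}, the factor $D\psi_\eps^{-\sigma}(y(\sigma))$ is $O(e^{\eta\sigma})$, and its derivative in the parameter is $O(e^{3\eta\sigma})$. So the derivative of the integrand in \eqref{eqn:cook} is $O(e^{(3\eta-\mu/2)\sigma})$. This is integrable, because $\mu\ge8\eta$. Hence $R^+$ is Lipschitz in $(\tau,a,\eps)$, and so is $R^-$.

\subsubsection{The first order term.}
Let $x=\gamma_\eps(a)$, with $(\tau,\tau',a')$ as in \eqref{eqn:zero}. The two half-orbits have the same $y(0)$, so
\[
y^+-y^-=\eps R^+(\tau',a',\eps)+\eps R^-(\tau,a,\eps)
=\eps\,(R^++R^-)(\tau^*(a),a,0)+O(\eps^2).
\]
At $\eps=0$ both half-orbits are $x^0=x^0(\cdot\,;\tau^*(a),a)$, and $\zeta_0=0$. Thus
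\begin{equation}\label{eqn:general}
y^+-y^-=\eps\int_{-\infty}^\infty D\psi_0^{-\sigma}\,
\big[G(x^0(\sigma);0)-G(0,\psi_0^\sigma(a);0)\big]\,d\sigma+O(\eps^2).
\end{equation}

In the Hamiltonian case the bracket is $(-\partial_\vphi\hat h,\partial_I\hat h,0)$, evaluated at $x^0(\sigma)$. Also $D\psi_0^{-\sigma}(v_I,v_\vphi,0)=(v_I,v_\vphi-\sigma D\omega\,v_I,0)$, and $D\omega$ is symmetric. So the integrand is
\[
\big(-\partial_\vphi\hat h,\ \partial_I\hat h+\sigma D\omega\,\partial_\vphi\hat h,\ 0\big)
=(-\partial_\vphi,\partial_I,0)\big[\hat h(x^0(\sigma;\tau,a))\big]\Big|_{\tau=\tau^*(a)},
\]
where the derivatives on the right act on $a=(I,\vphi,t)$. By \eqref{eqn:potential}, and since $\partial_\tau\tM=0$ at $\tau^*$,
\[
y^+-y^-=\eps\,(\partial_\vphi\M^*,\,-\partial_I\M^*,\,0)(a)+O(\eps^2).
\]
We may replace $a$ by $y^-$ on the right, because $y^-=a+O(\eps)$ and $D\M^*$ is uniformly Lipschitz near $a$. In view of \eqref{eqn:reduced}, this proves \eqref{eqn:action} and \eqref{eqn:angle}.

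The lower bound follows from \eqref{eqn:action}. Finally, a $C^{k+1}$-small change of $h$ gives a $C^k$-small change of $\tM$ on $[-L,L]^n\times Y$. By the implicit function theorem, $\tau^*$ persists, $K$ remains uniform, and $|\partial_\theta\tM^*|\ge3c/4$ on $K$. So the lower bound holds for the new perturbation as well. \qed

\begin{rem}
The Hamiltonian structure entered only after \eqref{eqn:general}. Thus \eqref{eqn:asymptotic} and \eqref{eqn:general} hold for general perturbations, the case treated in \cite{GLM}. The leading term involves only unperturbed orbits, so it does not depend on how the system was extended.
\end{rem}

\appendix

\section{Comments on the statement of the theorem}\label{sec:appendix}

Theorem~\ref{thm:main} departs from the wording of \cite[Theorem 2.7]{GL} in three places. Each change is necessary.

\subsection{The sign}
Formula \eqref{eqn:action} is printed in \cite{GL} with a minus sign. The conventions used there are the same as ours: $\dot I=-\eps\partial_\vphi h$, and there is a minus sign in \eqref{eqn:potential}. With them the sign is $+$, as \eqref{eqn:general} shows. We have also reversed the sign in the definition of $\Mv$, so that $\Mv=\partial_\tau\tM$. This has no effect on \textbf{H3}.

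\subsection{The rate}
The bound in \eqref{eqn:asymptotic} is printed in \cite{GL} as $C_1e^{\lambda_+|t|}$. What is meant, as in \cite[\S3.1]{GL}, is decay at a rate arbitrarily close to the unperturbed one. The value $\lambda=\lambda_+$ cannot be reached. To see this, let $n=1$, and let $h$ satisfy \textbf{H3} and vanish near $z=0$. The perturbation $h-P$ has the same Melnikov potential, but its homoclinic orbits approach $\Lambda_\eps=\{z=0\}$ at the rate $(1-\eps)\lambda_+$.

\subsection{Uniformity}
A single $\eps_0$ requires \textbf{H3} to hold with uniform bounds, which \cite{GL} leaves implicit. For example, let $n=d=1$, $\mathcal I^*=(0,1)$ and $h=(I-\eps)^2h_1(q,t)$, where $h_1$ satisfies \textbf{H3}. Then $h$ satisfies \textbf{H3} on $\mathcal I^*\times\OO$. However, $I$ is conserved and the pendulum is forced with amplitude $\eps(I-\eps)^2$. So for every small $\eps>0$ the stable and unstable manifolds are tangent along $I=\eps$. Similarly, by \eqref{eqn:action}, a uniform lower bound on the change of the action requires one on $|\partial_\theta\tM^*|$. When the hypotheses hold with uniform bounds on their whole domain, $K$ can be taken to be that domain.

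\end{document}
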